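\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\bs}{\bm\sigma}
\newcommand{\bX}{\mathbf X}
\newcommand{\bt}{\mathbf t}
\newcommand{\bz}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\operatorname{\mathbf E}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\brac}[1]{\left(#1\right)}

\title{Outlier tests in products of Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chikina, Frieze, Mattingly and Pegden showed how to certify, without any mixing assumption, that a state of a reversible Markov chain is an $(\ep,\alpha)$-outlier. Their test rests on a probability bound of $\sqrt{2\ep/\alpha}$. For a product of $d$ chains their method gives only a $2^d$th root, and they asked whether this loss can be avoided. We extend their theorem to every product and every labeling, with the bound $\sqrt{2\ep}/\alpha^{1-2^{-d}}$ up to a factor polylogarithmic in $1/\ep$. Both exponents are optimal as $d\to\infty$. We also show that a bound depending only on $d$ and the ratio $\ep/\alpha$ cannot avoid the $2^d$th root. For monotone labels, such as seat counts, we recover $\sqrt{\ep/\alpha}$ up to a polylogarithmic factor.
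\end{abstract}

\maketitle

\section{Motivation}

One way to argue that a political districting was engineered is to perturb it at random many times, and to observe that almost all of the resulting maps are less partisan than the original. The theorems of \cite{CFP,CFMP} turn this observation into a rigorous statement about the set of all admissible maps. They require the perturbations to form a reversible Markov chain, but do not require the chain to mix.

In North Carolina, legislative districts are drawn separately within prescribed clusters of counties. A separate chain can then be run in each of the $d$ clusters, and $k$ steps in each produce $(k+1)^d$ statewide maps for comparison. With so many comparisons, a map can be found to lie in an extremely small tail.

The main theorem of \cite{CFMP} makes poor use of such a finding, because its square root becomes a $2^d$th root. For the $29$ clusters discussed there, even the number $10^{-100}$ has a $2^d$th root larger than $0.999999$. That paper ends by asking whether the theorem has an analog for products without this dependence on $d$. We show that it does if $\ep$ and $\alpha$ may carry different exponents, and that it does not if the bound must be a function of their ratio.

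\section{Introduction}

Let $\cM_1,\dots,\cM_d$ be Markov chains on finite or countable sets $\Sigma_1,\dots,\Sigma_d$, reversible with respect to distributions $\pi_1,\dots,\pi_d$. Let $\pi$ be the product distribution on $\Sigma=\Sigma_1\times\dots\times\Sigma_d$, and let $\omega:\Sigma\to\mathbb R$ be any labeling. Fix lengths $k_1,\dots,k_d$ and put $I=\prod_i\{0,\dots,k_i\}$. Independent trajectories $X^i_0,\dots,X^i_{k_i}$ of the $d$ chains define the \emph{trajectory product}
\[
\bX_{\bt}=(X^1_{t_1},\dots,X^d_{t_d}),\qquad \bt\in I,
\]
which is \emph{stationary} if $\bX_\bz\sim\pi$. The \emph{rank} of its starting state is
\[
R=\frac{\#\{\bt\in I:\ \omega(\bX_\bt)\le\omega(\bX_\bz)\}}{|I|}.
\]
The starting state is an \emph{$\ep$-outlier} if $R\le\ep$, and a \emph{strict minimum} if $R=1/|I|$. We write $p_\ep(\bs)$ for the probability that $R\le\ep$ when $\bX_\bz=\bs$. Logarithms are natural.

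\begin{definition}
A state $\bs_0$ is an \emph{$(\ep,\alpha)$-outlier} if
\[
\pi\{\bs:\ p_\ep(\bs)\ge p_\ep(\bs_0)\}<\alpha .
\]
\end{definition}

For $d=1$ this is the notion introduced in \cite{CFMP}. It is a deterministic property of $\bs_0$, so $\alpha$ measures the size of an effect, apart from the confidence with which the effect is detected.

Chikina, Frieze and Pegden \cite{CFP} proved that $\Pr(R\le\ep)\le\sqrt{2\ep}$ for a single stationary trajectory, and that the square root is necessary. The main theorem of \cite{CFMP} (Theorem 2.4 there) is the following inequality, combined with a Chernoff bound for repeated runs.

\begin{theorem}[Chikina, Frieze, Mattingly and Pegden]\label{t.old}
Let $d=1$. If $\bs_0$ is not an $(\ep,\alpha)$-outlier, then $p_\ep(\bs_0)\le\sqrt{2\ep/\alpha}$.
\end{theorem}

As pointed out in \cite[Section 7.2]{CFMP}, the same proof gives a $2^d$th root for $d$ factors. Explicitly, it gives
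\begin{equation}\label{e.oldroot}
p_\ep(\bs_0)\le\brac{\frac{2^d\ep}{\alpha}}^{1/2^d};
\end{equation}
we recall the argument in Section \ref{s.back}. The authors of \cite{CFMP} obtain a better bound by placing $\bs_0$ at a uniformly random position of $I$, in the manner of Besag and Clifford \cite{BC}. This changes the meaning of an $(\ep,\alpha)$-outlier, and their question concerns the original meaning, in which the trajectories start at $\bs_0$. Related later work includes Howes's account of exchangeable samplers \cite{Howes}, an empirical study of the power of the test \cite{CGLV}, and the guarantees of Barber and Ramdas \cite{BR} for parallel runs from the observed state. We know of no earlier improvement on \eqref{e.oldroot} for products that changes its exponent.

Our main result keeps the square root of $\ep$ in every dimension. Put
\[
K_1(\ep)=1,\qquad K_d(\ep)=\brac{2e+\frac{e}{d-1}\log\frac1{2\ep}}^{d-1}\quad(d\ge2).
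\]

\begin{theorem}\label{t.main}
Let $0<\ep<\frac12$ and $0<\alpha\le1$. If $\bs_0$ is not an $(\ep,\alpha)$-outlier, then
\begin{equation}\label{e.main}
p_\ep(\bs_0)\le q:=K_d(\ep)\,\frac{\sqrt{2\ep}}{\alpha^{1-2^{-d}}}.
\end{equation}
Consequently, if we sample $m$ independent trajectory products from $\bs_0$, and $\rho$ counts those on which $\bs_0$ is an $\ep$-outlier, then $\Pr(\rho=m)\le q^m$ and, for $r>0$,
\[
\Pr(\rho\ge mq+r)\le\exp\brac{-\min\brac{\frac{r^2}{3mq},\frac r3}}.
\]
\end{theorem}

For $d=1$, \eqref{e.main} is exactly Theorem \ref{t.old}. For fixed $d$ and $\alpha$, it improves the decay in \eqref{e.oldroot} from $\ep^{1/2^d}$ to $\ep^{1/2-o(1)}$.

The regime which motivates the product setting in \cite{CFMP} is $\ep=b^{-d}$ with $b$ fixed. There $K_d(\ep)\sqrt{2\ep}$ decays exponentially in $d$ once $b\ge500$; we have not optimized the constants. For example, take $d=29$, $b=10^4$ and $\alpha=10^{-10}$. One successful run then has significance about $10^{-6}$ by Theorem \ref{t.main}. To reach this level from \eqref{e.oldroot} would take more than $10^7$ runs, all successful.

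We deduce Theorem \ref{t.main} from the next result. Its case $B=\Sigma$ extends the $\sqrt\ep$ test of \cite{CFP} to products.

\begin{theorem}\label{t.sets}
For a stationary trajectory product, any $B\subseteq\Sigma$, any $\ep>0$ and any $0<\theta<\frac12$,
\begin{equation}\label{e.sets}
\Pr(\bX_\bz\in B,\ R\le\ep)\le\brac{\frac2{1-2\theta}}^{d-1}(2\ep)^\theta\,\pi(B)^{2^{-d}}.
\end{equation}
In the case $\ep=1/|I|$ of a strict minimum,
\begin{equation}\label{e.strict}
\Pr(\bX_\bz\in B,\ R\le\ep)\le\sqrt\ep\;\pi(B)^{2^{-d}}.
\end{equation}
\end{theorem}

The price of the square root in \eqref{e.main} is a larger power of $1/\alpha$. One might hope instead for a bound in terms of $\ep/\alpha$ alone, with a root of moderate order. No such bound exists.

\begin{theorem}\label{t.root}
For every $d\ge1$ and $0<x<1$ there are $d$ finite irreducible reversible chains, a labeling, lengths $k_i$, and parameters with $\ep/\alpha=x$, for which some state $\bs_0$ is not an $(\ep,\alpha)$-outlier and yet
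\[
p_\ep(\bs_0)\ge\brac{\frac{\ep}{2^{d+2}\alpha}}^{1/2^d}.
\]
\end{theorem}

Together with \eqref{e.oldroot}, this determines the best bound depending only on $d$ and $\ep/\alpha$ to within a factor $2^{(2d+2)/2^d}$. This factor is at most $4$ and tends to $1$.

The shape of Theorems \ref{t.main} and \ref{t.sets} is also forced, in the following two senses.

\begin{theorem}\label{t.exponents}
Let $0<a\le\frac13$ and $\eta>0$, and let $d$ be sufficiently large. There are examples with $d$ factors, arbitrarily small $\ep$ and $\alpha=\ep^a$, in which some state $\bs_0$ is not an $(\ep,\alpha)$-outlier and yet $p_\ep(\bs_0)\ge\ep^{1/2+\eta}/\alpha$.
\end{theorem}

\begin{theorem}\label{t.prefactor}
There are absolute constants $0<\theta_0<\frac12$ and $c>1$ with the following property. If $\theta>\theta_0$, and $\Pr(R\le\ep)\le A\ep^\theta$ for all $\ep>0$ and all stationary trajectory products with $d$ factors, then $A\ge(1-\theta_0/\theta)\,c^d$.
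\end{theorem}

Thus the exponent of $\alpha$ in \eqref{e.main} cannot be replaced by any constant less than $1$. Moreover, for $\theta$ near $\frac12$, the factor in \eqref{e.sets} must grow exponentially with $d$. In particular, the bound $\Pr(R\le\ep)\le\sqrt{2\ep}$ of \cite{CFP} fails for products, even if $2$ is replaced by another absolute constant.

Finally, labels used in practice are often assembled from scores of the separate clusters. Call $\omega$ \emph{monotone} if $\omega(\bs)=F(\omega_1(\sigma^1),\dots,\omega_d(\sigma^d))$, where the $\omega_i$ are real-valued and $F$ is nondecreasing in each argument. The total number of seats won by a party is an example. For these labels the exponent of $\alpha$ need not change.

\begin{theorem}\label{t.monotone}
Let $\omega$ be monotone, $0<\ep<1$ and $0<\alpha\le1$. If $\bs_0$ is not an $(\ep,\alpha)$-outlier, then
\[
p_\ep(\bs_0)\le\brac{e+\frac e{2d}\log\frac1\ep}^{d}\sqrt{\frac{2^d\ep}{\alpha}}.
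\]
\end{theorem}

Theorems \ref{t.main} and \ref{t.sets} are proved in Section \ref{s.main}, and Theorem \ref{t.monotone} in Section \ref{s.monotone}. Section \ref{s.examples} contains the three lower bounds and the questions that remain open.

\section{Proof background}\label{s.back}

Our upper bounds use reversibility only through the following standard fact, as do those of \cite{CFP,CFMP}.

\begin{observation}\label{o.rev}
Let $(Y_s)_{s\in\mathbb Z}$ be a stationary trajectory of a reversible chain. Given $Y_0$, the sequences $(Y_s)_{s\ge0}$ and $(Y_{-s})_{s\ge0}$ are independent trajectories from $Y_0$.
\end{observation}

Here is how the method of \cite{CFMP} leads to \eqref{e.oldroot}. Take $d$ independent two-sided stationary trajectories. Each index $\bt\in\mathbb Z^d$ is a corner of $2^d$ reflected copies of $I$, one for each choice of time directions. Call $\bt$ \emph{good} if $\bX_\bt$ is an $\ep$-outlier in all of them.

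Given $\bX_\bz=\bs$, let $P_j$ be the probability that $\bs$ is an $\ep$-outlier in the $2^j$ copies which run forward in the factors $j+1,\dots,d$. Condition on all factors other than the $(j+1)$st. Observation \ref{o.rev} and the Cauchy--Schwarz inequality give $P_{j+1}\ge P_j^2$. Hence $\E_\pi p_\ep^{2^d}\le\Pr(\bz\text{ is good})$.

On the other hand, $I$ is covered by the $2^d$ copies at the good index of $I$ with the largest label, so $I$ has at most $2^d\ep|I|$ good indices. By stationarity,
\begin{equation}\label{e.box}
\E_\pi p_\ep^{2^d}\le2^d\ep .
\end{equation}
If $\bs_0$ is not an $(\ep,\alpha)$-outlier, the left side is at least $\alpha\,p_\ep(\bs_0)^{2^d}$, and \eqref{e.oldroot} follows.

Each factor costs a square root in this argument. We will instead arrange the Cauchy--Schwarz inequality so that \emph{both} of its terms are bounded by instances of the problem with $d-1$ factors. In one term the first chain is frozen at its starting state. In the other it runs in both directions, and is then absorbed into the labeling by taking an order statistic. The two square roots multiply, and the exponent is preserved. This two-branch induction resembles the usual proof of the Sauer--Shelah lemma \cite{Sauer,Shelah}.

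\section{Global significance in product spaces}\label{s.main}

Write $k=k_1$, $n=k+1$, $\delta=2\ep$ and $I=\{0,\dots,k\}\times I'$. Let $(Y_s)_{s\in\mathbb Z}$ be a stationary trajectory of $\cM_1$. Let $Z=(Z_\bt)_{\bt\in I'}$ be an independent stationary trajectory product of $\cM_2,\dots,\cM_d$. (If $d=1$, then $I'$ has one element and $Z$ is trivial.) For $s\in\mathbb Z$ and $\tau\in\mathbb R$, define
\begin{align*}
f_s(\tau)&=\frac{\#\{\bt\in I':\omega(Y_s,Z_\bt)\le\tau\}}{|I'|},
&a_s&=\omega(Y_s,Z_\bz),\\
R_s^{\pm}&=\frac1n\sum_{j=0}^kf_{s\pm j}(a_s),
&V_s&=f_s(a_s).
\end{align*}
Thus $\bX_\bz=(Y_0,Z_\bz)$ and $R=R_0^+$, while $V_s$ is the rank of $Z_\bz$ in $Z$ for the labeling $\omega(Y_s,\cdot)$. Let
\[
G=\{s\in\{0,\dots,k\}:\ R_s^+\le\ep\text{ and }R_s^-\le\ep\},\qquad U=|G|/n .
\]
For $1\le j\le n$ and $z\in\Sigma_2\times\dots\times\Sigma_d$, let $\omega^{(j)}(z)$ be the $j$th smallest of the numbers $\omega(Y_0,z),\dots,\omega(Y_k,z)$, counted with multiplicity. The labeling $\omega^{(j)}$ is determined by $Y$, so it is independent of $Z$.

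\begin{lemma}\label{l.count}
The following hold for every realization of $Y$ and $Z$.
\begin{enumerate}[(a)]
\item $\frac1n\sum_{s\in G}V_s\le\delta$.
\item If $|G|\ge j\ge1$, then the rank of $Z_\bz$ in $Z$ for the labeling $\omega^{(j)}$ is at most $\delta n/j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $G\ne\emptyset$. Choose $s^*\in G$ to maximize $a_s$, and put $\tau=a_{s^*}$. Every element of $\{0,\dots,k\}$ is within distance $k$ of $s^*$, so
\begin{equation}\label{e.window}
\frac1n\sum_{s=0}^kf_s(\tau)\le R^+_{s^*}+R^-_{s^*}\le\delta .
\end{equation}
Part (a) follows because $V_s\le f_s(\tau)$ for $s\in G$.

If $|G|\ge j$, then $\omega^{(j)}(Z_\bz)\le\tau$. Hence for each $\bt$ with $\omega^{(j)}(Z_\bt)\le\omega^{(j)}(Z_\bz)$, there are at least $j$ times $s\in\{0,\dots,k\}$ with $\omega(Y_s,Z_\bt)\le\tau$. By \eqref{e.window}, there are at most $\delta n|I'|$ such pairs $(s,\bt)$ in total. This gives (b).
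\end{proof}

\begin{proof}[Proof of Theorem \ref{t.sets}]
Let $g=\Pr(R_0^+\le\ep\mid Y_0,Z)$, and write $\one_B$ for the indicator of $\bX_\bz\in B$. We must bound $\E[\one_Bg]$.

By Observation \ref{o.rev}, $g^2=\Pr(0\in G\mid Y_0,Z)$. The variable $V_0$ is determined by $(Y_0,Z)$, and the law of $(V_s,R_s^+,R_s^-)$ does not depend on $s$. So for any nonnegative function $w$,
\begin{equation}\label{e.double}
\E[w(V_0)g^2]=\E\big[w(V_0)\one_{\{0\in G\}}\big]=\E\Big[\frac1n\sum_{s\in G}w(V_s)\Big].
\end{equation}

We prove \eqref{e.sets} by induction on $d$, for all labelings, sets $B$ and values of $\ep$ at once. If $d=1$, then $V_s=1$, so \eqref{e.double} and Lemma \ref{l.count}(a) give $\E g^2\le\min(1,\delta)\le\delta^{2\theta}$. Thus $\E[\one_Bg]\le\pi(B)^{1/2}\delta^\theta$, as required.

Now let $d\ge2$, and put
\[
A=2^\theta\brac{\frac2{1-2\theta}}^{d-2},\qquad\beta=\pi(B)^{2^{1-d}}.
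\]
We use the induction hypothesis twice. First condition on $Y_0$, and apply it to the labeling $\omega(Y_0,\cdot)$ and the section $\{z:(Y_0,z)\in B\}$. Averaging over $Y_0$ with Jensen's inequality gives
\begin{equation}\label{e.V}
\Pr(\bX_\bz\in B,\ V_0\le v)\le A\beta v^\theta\qquad(v>0).
\end{equation}
Next condition on all of $Y$, and apply it to the labeling $\omega^{(j)}$ with $j=\lceil un\rceil$. By Lemma \ref{l.count}(b),
\begin{equation}\label{e.U}
\Pr(U\ge u)\le A(\delta/u)^\theta\qquad(0<u\le1).
\end{equation}

Take $w(v)=\max(v,\delta)^{1/2}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{e.CS}
\E[\one_Bg]^2\le\E\Big[\frac{\one_B}{w(V_0)}\Big]\cdot\E[w(V_0)g^2].
\end{equation}
By \eqref{e.V}, the first term satisfies
\[
\E\Big[\frac{\one_B}{w(V_0)}\Big]
=\frac12\int_\delta^\infty v^{-3/2}\Pr(\bX_\bz\in B,\ V_0\le v)\,dv
\le\frac{A\beta\,\delta^{\theta-1/2}}{1-2\theta}.
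\]
For the second term, the Cauchy--Schwarz inequality and Lemma \ref{l.count}(a) show that
\[
\frac1n\sum_{s\in G}w(V_s)\le\Big(U\cdot\frac1n\sum_{s\in G}(V_s+\delta)\Big)^{1/2}\le\sqrt{2\delta U}.
\]
So by \eqref{e.double} and \eqref{e.U},
\[
\E[w(V_0)g^2]\le\sqrt{2\delta}\cdot\frac12\int_0^1u^{-1/2}\Pr(U\ge u)\,du
\le\frac{\sqrt2\,A\,\delta^{\theta+1/2}}{1-2\theta}.
\]
Substituting both estimates in \eqref{e.CS}, and using $2^{1/4+\theta}\le2$, we obtain
\[
\E[\one_Bg]\le\frac{2^{1/4}A}{1-2\theta}\,\delta^\theta\beta^{1/2}
\le\brac{\frac2{1-2\theta}}^{d-1}\delta^\theta\,\pi(B)^{2^{-d}}.
\]
This proves \eqref{e.sets}.

For \eqref{e.strict} we use the same induction, starting from the trivial case $d=0$. Let $\ep=1/|I|$. Then $g=0$ unless $V_0=1/|I'|$. If $s\in G$, then $(s,\bz)$ is the only index of $I$ with label at most $a_s$. Hence $|G|\le1$, and if $|G|=1$ then $Z_\bz$ is a strict minimum for $\omega^{(1)}$. By \eqref{e.double} with $w=1$ and the induction hypothesis,
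\[
\E[\one_Bg]^2\le\Pr\brac{\bX_\bz\in B,\ V_0=\tfrac1{|I'|}}\cdot\E U
\le\frac{\pi(B)^{2^{1-d}}}{\sqrt{|I'|}}\cdot\frac1{n\sqrt{|I'|}}
=\ep\,\pi(B)^{2^{1-d}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $B=\{\bs:p_\ep(\bs)\ge p_\ep(\bs_0)\}$, so that $\pi(B)\ge\alpha$. The left side of \eqref{e.sets} is at least $\pi(B)p_\ep(\bs_0)$. Therefore
\[
p_\ep(\bs_0)\le\brac{\frac2{1-2\theta}}^{d-1}\frac{(2\ep)^\theta}{\alpha^{1-2^{-d}}}
\qquad(0<\theta<\tfrac12).
\]
If $d=1$, let $\theta\to\frac12$. Otherwise put $\Lambda=\log\frac1{2\ep}$, and define $\theta$ by
\[
\frac2{1-2\theta}=2+\frac{\Lambda}{d-1}.
\]
Then $(2\ep)^\theta=\sqrt{2\ep}\,e^{\Lambda(1-2\theta)/2}\le\sqrt{2\ep}\,e^{d-1}$, which gives \eqref{e.main}. Finally, $\rho$ is binomial with success probability at most $q$. So $\Pr(\rho=m)\le q^m$, and the tail estimate is Chernoff's bound.
\end{proof}

\section{The monotone setting}\label{s.monotone}

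For a monotone label, the rank in the product is controlled by the ranks in the factors, and these are independent.

\begin{proof}[Proof of Theorem \ref{t.monotone}]
Let $R_i$ be the rank of $X_0^i$ in the $i$th trajectory for the labeling $\omega_i$. If $\omega_i(X^i_{t_i})\le\omega_i(X^i_0)$ for every $i$, then $\omega(\bX_\bt)\le\omega(\bX_\bz)$. Thus $R\ge R_1\cdots R_d$. For $0<\theta<\frac12$, Markov's inequality gives
\[
p_\ep(\bs)\le\ep^\theta\prod_{i=1}^d\psi_i(\sigma^i),\qquad
\psi_i(\sigma)=\E[R_i^{-\theta}\mid X_0^i=\sigma].
\]
We can write
\[
\psi_i(\sigma)=\int_0^\infty\theta x^{-\theta-1}\Pr(R_i\le x\mid X_0^i=\sigma)\,dx .
\]
Minkowski's inequality and the case $d=1$ of \eqref{e.box} now give
\[
\|\psi_i\|_{L^2(\pi_i)}\le\int_0^\infty\theta x^{-\theta-1}\min(1,\sqrt{2x})\,dx=\frac{2^\theta}{1-2\theta}.
\]
Since $\pi$ is a product measure,
\[
\sqrt\alpha\,p_\ep(\bs_0)\le\|p_\ep\|_{L^2(\pi)}\le\frac{2^{d/2}\ep^\theta}{(1-2\theta)^d}.
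\]
Choose $\theta$ so that $\frac1{1-2\theta}=1+\frac1{2d}\log\frac1\ep$. Then $\ep^\theta\le e^d\sqrt\ep$, and the theorem follows.
\end{proof}

\section{Extremal product examples}\label{s.examples}

To prove Theorems \ref{t.root} and \ref{t.exponents}, it suffices to find a finite set $B$ with $\pi(B)\ge\alpha$ on which $p_\ep$ is at least the stated value. Indeed, a state minimizing $p_\ep$ on $B$ is not an $(\ep,\alpha)$-outlier. In both proofs we take $\ep=1/|I|$, so that $p_\ep$ is the probability of being a strict minimum.

\subsection{A hierarchical chain}\label{s.hier}

Fix integers $L,N\ge1$ and a real number $M>1$. The states are the vectors $(x_0,\dots,x_L)\in\mathbb Z_N^{L+1}$. In one step we draw $J\in\{0,\dots,L\}$ with $\Pr(J\ge j)=M^{-j}$, and replace $x_0,\dots,x_J$ by independent uniform symbols. This chain is symmetric and irreducible.

Consider an infinite trajectory. Time $0$, and every time reached by a step with $J\ge j$, begins a new \emph{$j$-block} of consecutive times. The symbol $x_j$ is constant on a $j$-block, and the $0$-blocks are single times. A block is \emph{initial} if it contains time $0$. Given the starting state, the symbols of the non-initial blocks are independent and uniform.

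The step that ends a $j$-block, for $j<L$, also ends the surrounding $(j+1)$-block with probability $1/M$, independently of the past. So the nested blocks within successive $L$-blocks form independent Galton--Watson trees. Their offspring number $Q$ satisfies
\begin{equation}\label{e.geo}
\begin{gathered}
\Pr(Q=i)=\tfrac1M\brac{1-\tfrac1M}^{i-1}\quad(i\ge1),\\
\E[Q(Q-1)\cdots(Q-r+1)]=r!\,M(M-1)^{r-1}.
\end{gathered}
\end{equation}
We will also use the following consequence of $\Pr(J=L)=M^{-L}$.

\begin{observation}\label{o.top}
Conditional on the initial $L$-block and its contents, the expected number of other $L$-blocks meeting $\{0,\dots,k\}$ is at most $1+kM^{-L}$.
\end{observation}

Now take $d$ copies of the chain, with all $k_i=k$. A \emph{$j$-box} is a product of $j$-blocks, one from each trajectory, and its \emph{children} are the $(j-1)$-boxes inside it. A box is \emph{initial} if all its blocks are initial, and \emph{fresh} if none is. Its \emph{value} is the sum of the symbols of its $d$ blocks, reduced to $\{0,\dots,N-1\}$. Every non-initial box has a uniform value. The value of the initial $j$-box is a function $S_j(\bs)$ of the starting state.

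Choose $h_0,\dots,h_L\in(0,1]$ with each $h_jN$ an integer. A $j$-box is \emph{open} if its value is less than $h_jN$. It is \emph{live} if it is open and either $j=0$ or it has a live child. Let
\[
B_0=\{\bs:S_j(\bs)<h_jN\text{ for all }j\},\qquad\text{so that}\quad\pi(B_0)=h_0\cdots h_L .
\]
Define $\omega(\bs)=\sum_jS_j(\bs)N^j$ on $B_0$, and $\omega(\bs)=N^{L+1}$ elsewhere.

Fix a starting state $\bs\in B_0$. For $j<L$, a \emph{candidate} at level $j$ is a non-initial child of the initial $(j+1)$-box. A candidate at level $L$ is a non-initial $L$-box meeting $I$. A candidate at level $j$ is a \emph{rival} if it is live and its value is at most $S_j(\bs)$.

\begin{observation}\label{o.rival}
If there are no rivals, then $\bs$ is a strict minimum.
\end{observation}

\begin{proof}
Suppose $\bt\in I\setminus\{\bz\}$ and $\omega(\bX_\bt)\le\omega(\bs)$. Then $\bX_\bt\in B_0$, so all boxes containing $\bt$ are live. Take the largest $j$ for which the $j$-box containing $\bt$ is not initial. This box is a candidate. The states $\bX_\bt$ and $\bs$ have the same values of $S_{j+1},\dots,S_L$, so $S_j(\bX_\bt)\le S_j(\bs)$, and the box is a rival.
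\end{proof}

\subsection{The $2^d$th root is necessary}

We tune the open boxes to form a nearly critical branching process. The number $2^d$ then appears as the second factorial moment of its offspring law. The construction is modeled on the behavior of intersections of random walks in the critical dimension, as analyzed by Lawler \cite{Lawler}, although the proof uses none of those results.

\begin{proof}[Proof of Theorem \ref{t.root}]
Put $D=2^d$ and $y=1/(D+1)$. For a small rational $\lambda>0$, let
\[
\kappa=1+2^{d-1}\lambda-6^d\lambda^2,\qquad\varphi(u)=u-2^{d-1}u^2+6^{d-1}u^3 .
\]
We take $\lambda$ small enough that $\kappa>1$ and $\varphi$ is increasing on $[0,\lambda]$. From $1+t\le e^t$ we have
\begin{equation}\label{e.fixed}
\kappa\varphi(\lambda)\le\lambda\exp\brac{-(6^d-6^{d-1})\lambda^2}<\lambda .
\end{equation}
Let $L$ be the least integer with $y\kappa^L\ge1.1/x$. Since $\log\kappa\sim D\lambda/2$,
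\begin{equation}\label{e.L}
\frac{L\lambda}2\longrightarrow\frac1D\log\frac{1.1}{xy}\qquad\text{as }\lambda\to0 .
\end{equation}
Let $M$ be a large integer. Implied constants below may depend on $d,x,\lambda$, but not on $M$ or on the starting state. Set
\[
h_0=\lambda M^{-d},\qquad h_1=\dots=h_L=\kappa M^{-d},\qquad k=\big\lfloor(y/\lambda)^{1/d}M^{L+1}\big\rfloor,
\]
and choose $N$ so that every $h_jN$ is an integer and at least $M$. Put $\ep=(k+1)^{-d}$ and $\alpha=\ep/x$. Then
\begin{equation}\label{e.mass}
\pi(B_0)=\lambda\kappa^LM^{-d(L+1)}\ge y\kappa^L\ep\ge1.1\,\alpha .
\end{equation}

Write $u_jM^{-d}$ for the probability that a fresh $j$-box is live.

\smallskip
\noindent\textbf{Claim:} If $M$ is large, then $u_j\le\lambda$ for all $j$.
\smallskip

We have $u_0=\lambda$. Suppose $u_j\le\lambda$, and let $W$ count the live children of a fresh $(j+1)$-box. Then $\E W=u_j$ and $u_{j+1}=\kappa\Pr(W\ge1)$. Children that share no block are live independently. Counting only such pairs, \eqref{e.geo} gives
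\[
\E[W(W-1)]\ge(2M(M-1))^d\,u_j^2M^{-2d}=2^du_j^2-O(1/M).
\]
In the same way, triples in which no two children share a block contribute at most $6^du_j^3$ to $\E[W(W-1)(W-2)]$.

The expected number of other triples of distinct children is $O(M^{3d-1})$. The values of any three distinct children are independent. Indeed, one of the three has a block belonging to neither of the others, and the remaining two also differ in some block. These triples therefore contribute $O(M^{3d-1}h_j^3)=O(1/M)$. Bonferroni's inequality now gives
\[
\Pr(W\ge1)\le\E W-\E\binom W2+\E\binom W3\le\varphi(u_j)+O(1/M).
\]
By \eqref{e.fixed}, $u_{j+1}\le\kappa\varphi(\lambda)+O(1/M)\le\lambda$. This proves the claim.

\smallskip
Fix $\bs\in B_0$, and put $\xi_j=(S_j(\bs)+1)/(h_jN)\in(0,1]$. We consider three kinds of rival.

First, the expected number of candidates that are not fresh is $O(M^{d-1})$, and each is open with probability $O(M^{-d})$. So the probability that one of them is a rival is $O(1/M)$.

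Second, for $j<L$ the expected number of fresh rivals at level $j$ is
\[
(M-1)^d\,u_jM^{-d}\,\xi_j\le\lambda\xi_j .
\]
These rivals are determined by the non-initial $j$-blocks inside the initial $(j+1)$-blocks, together with their contents. This data is independent for different $j$. So with probability at least $\prod_{j<L}(1-\lambda\xi_j)$, there is no fresh rival below level $L$.

Third, condition on the initial $L$-blocks and their contents. Whether a later $L$-block meets $\{0,\dots,k\}$ depends only on the blocks before it, and not on its own contents. By Observation \ref{o.top}, the conditional expected number of fresh rivals at level $L$ is at most
\[
(1+kM^{-L})^d\lambda M^{-d}=y+O(1/M).
\]

Combining the three estimates with Observation \ref{o.rival} and the inequality $1-\lambda\xi_j\ge(1-\lambda)^{\xi_j}$, we obtain
\begin{equation}\label{e.lower}
p_\ep(\bs)\ge(1-y)(1-\lambda)^{\xi_0+\dots+\xi_{L-1}}-O(1/M).
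\end{equation}

For $\bs$ uniform in $B_0$, the $\xi_j$ are independent, with means at most $\frac12+\frac1{2M}$ and variances at most $\frac14$. By Chebyshev's inequality, the set $B\subseteq B_0$ on which
\[
\xi_0+\dots+\xi_{L-1}\le\frac L2+\frac L{2M}+2\sqrt L
\]
has $\pi(B)\ge\frac{15}{16}\pi(B_0)$. By \eqref{e.mass}, $\pi(B)>\alpha$.

Let $M\to\infty$ and then $\lambda\to0$. By \eqref{e.L}, the lower bound that \eqref{e.lower} gives on $B$ tends to $(1-y)(xy/1.1)^{1/D}$. The $D$th power of this limit is
\[
\frac{x}{1.1\,D\,(1+1/D)^{D+1}}\ge\frac x{1.1\cdot\frac{27}8\,D}>\frac x{4D},
\]
since $D\ge2$. So for suitable $\lambda$ and $M$ we have $p_\ep\ge(x/(4D))^{1/D}$ throughout $B$.
\end{proof}

\begin{remark}
The question in \cite{CFMP} also concerns a version of the test with geometric lengths. Inequality \eqref{e.sets} can be averaged over lengths drawn independently of the trajectories, so Theorem \ref{t.main} holds unchanged in that version. The $2^d$th root also remains necessary. In the example above, give the factors independent geometric lengths with mean $k$. With probability at least $c_0^d$, for an absolute constant $c_0>0$, they all lie in $[k/2,k]$. On this event, a strict minimum for the lengths $k$ is a $2^d\ep$-outlier for the random lengths.
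\end{remark}

\subsection{The exponents of $\ep$ and $\alpha$}\label{s.exp}

Here we use the same chain with $M$ close to $1$.

\begin{proof}[Proof of Theorem \ref{t.exponents}]
Apply the construction of Section \ref{s.hier} with $d'=d-1$ factors. Put $\ell=\lfloor\sqrt{d'}\rfloor$ and $\gamma=2\ell/d'$, and take
\[
M=\frac1{1-\gamma},\quad k=\lfloor M^L\rfloor,\quad h_0=\dots=h_{L-1}=2^{-\ell-1},\quad h_L=4^{-d},\quad N=4^d .
\]
Start from $\bs\in B_0$. For $j<L$, consider the event that exactly $\ell$ of the initial $(j+1)$-blocks consist of two $j$-blocks, that the others consist of one, and that none of the resulting $2^\ell-1$ candidates is open. These $L$ events are independent. By \eqref{e.geo} and a union bound, each has probability at least
\[
P=\frac12\binom{d'}{\ell}\gamma^\ell(1-\gamma)^{d'}.
\]
Given all of them, Observation \ref{o.top} bounds the expected number of open candidates at level $L$ by $3^{d'}4^{-d}\le\frac12$. So $\bs$ is a strict minimum with probability at least $P^L/2$.

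Put $\ep_1=(k+1)^{-d'}$. As $L\to\infty$ with $d$ fixed, we have $\pi(B_0)=\ep_1^{\mu+o(1)}$ and $P^L/2=\ep_1^{\nu+o(1)}$, where
\[
\mu=\frac{(\ell+1)\log2}{d'\log M},\qquad\nu=\frac{\log(1/P)}{d'\log M}.
\]
As $d\to\infty$, we have $d'\log M\sim2\ell$, and Stirling's formula gives
\[
\log P=\ell\log(2e)-2\ell+o(\ell).
\]
Hence $\mu\to\frac12\log2>\frac13$ and $\mu+\nu\to\frac12$. Fix $d$ so large that $\mu>\frac13$ and $\mu+\nu<\frac12+\eta$.

For the last factor, run simple random walk for $k'$ steps on a cycle with vertices labeled $0,\dots,4k'-1$ in order. Add this label to the label of the first $d'$ factors. Starting from any of the lowest $2k'$ vertices, the walk stays strictly above its starting label with probability $\Omega(1/\sqrt{k'})$, by the ballot theorem. A strict minimum for both summands is a strict minimum for their sum.

Put $\ep=\ep_1/(k'+1)$ and $\alpha=\ep^a$, where $k'$ is the least positive integer for which $\alpha\le\pi(B_0)/2$. Since $\mu>a$, we have $k'\to\infty$ and $\alpha=\ep_1^{\mu+o(1)}$ as $L\to\infty$. The product of $B_0$ with the lower half of the cycle has measure at least $\alpha$. On this set, for large $L$,
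\[
\alpha\,p_\ep\ge\frac{\ep_1^{\mu+\nu+o(1)}}{\sqrt{k'}}\ge\ep^{1/2+\eta}.\qedhere
\]
\end{proof}

\subsection{The exponential factor}

For a symmetric L\'evy process, the exponential functional over $[0,t]$ has a universal moment of order $-\frac12$; see Palmowski, Sariev and Savov \cite{PSS}. That identity suggests the quantity $g(t)$ below. We find a reversible walk for which $g(t)>1$, and then amplify the excess by taking products.

\begin{proof}[Proof of Theorem \ref{t.prefactor}]
Consider a continuous-time nearest-neighbor walk on $\mathbb Z$. From a site of parity $i$ it moves up at rate $r_i^+$ and down at rate $r_i^-$, where
\[
r_0^+=3,\quad r_0^-=2,\qquad r_1^+=4,\quad r_1^-=6 .
\]
The walk is reversible for the weights $2$ on even sites and $1$ on odd sites. Start it at an even site with probability $\frac23$, and at an odd site otherwise. Let $H_t$ be the time spent at the starting site up to time $t$, and let $F_t$ be the event that the walk has not gone below that site by time $t$. Define
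\[
g(t)=\E\big[(H_t/t)^{-1/2}\one_{F_t}\big].
\]
We first show that $g(t)>1$ for some $t$.

Kill the walk at an independent exponential time $T$ of rate $\lambda$. Let $\zeta_i$ be the probability of $F_T$ when the start has parity $i$. Measure time by the time spent at the starting site. On this clock, the walk steps down at rate $r_i^-$. It is killed, either at the site or during an upward excursion, at rate $y_i=\lambda+r_i^+\zeta_{1-i}$. Thus $\zeta_i=y_i/(y_i+r_i^-)$, and for a start of parity $i$,
\[
\E\big[H_T^{-1/2}\one_{F_T}\big]=\int_0^\infty s^{-1/2}y_i\,e^{-(y_i+r_i^-)s}\,ds=\Gamma(\tfrac12)\sqrt{y_i-r_i^-\zeta_i}.
\]
Put $\Delta=3\zeta_1-2\zeta_0$. The quantity under the root is $\lambda+\Delta$ for $i=0$, and $\lambda-2\Delta$ for $i=1$. Consequently
\begin{equation}\label{e.laplace}
\int_0^\infty\lambda e^{-\lambda t}\,\frac{g(t)-1}{\sqrt t}\,dt
=\Gamma(\tfrac12)\brac{\tfrac23\sqrt{\lambda+\Delta}+\tfrac13\sqrt{\lambda-2\Delta}-\sqrt\lambda}.
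\end{equation}

As $\lambda\to\infty$, both $\zeta_i$ tend to $1$, so $\Delta\to1$. By strict concavity, \eqref{e.laplace} is then negative, so $g<1$ on a set of positive measure. For $\lambda=1$, the equations for the $\zeta_i$ read
\[
\zeta_0=\frac{1+3\zeta_1}{3+3\zeta_1},\qquad\zeta_1=\frac{1+4\zeta_0}{7+4\zeta_0}.
\]
They imply $12\zeta_0^2+4\zeta_0-5=0$, so $\zeta_0=\frac12$, $\zeta_1=\frac13$ and $\Delta=0$. The integral \eqref{e.laplace} therefore vanishes at $\lambda=1$, and we must have $g(t)>1$ for some $t$. Fix such a $t$.

For $k\ge10t$, consider the discrete-time chain on a cycle with vertices labeled $0,\dots,2k^2-1$ in order, which moves up and down with probabilities $r_i^\pm t/k$ and otherwise stays put. It is reversible. For a stationary trajectory of length $k$, let $\xi$ be the fraction of times spent at the starting vertex. Let $F$ be the event that no smaller label is visited.

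As $k\to\infty$, the probability of crossing the edge between $2k^2-1$ and $0$ tends to zero. The holding times, rescaled by $t/k$, converge to those of the continuous-time walk. So $(\xi,\one_F)$ converges in distribution to $(H_t/t,\one_{F_t})$. By Fatou's lemma, we can fix $k$ with $\E[\xi^{-1/2}\one_F]>1$. By continuity, there is then $0<\theta_0<\frac12$ with
\[
c:=\E[\xi^{-\theta_0}\one_F]>1 .
\]

Take $d$ copies of this chain, and let $\omega$ be the sum of their labels. If $F$ occurs in every copy, then $R$ is the product of the $d$ values of $\xi$. Hence $\E R^{-\theta_0}\ge c^d$. On the other hand, the hypothesis of the theorem forces $A\ge1$, and gives
\[
\E R^{-\theta_0}=1+\int_0^1\theta_0x^{-\theta_0-1}\Pr(R\le x)\,dx\le1+\frac{A\theta_0}{\theta-\theta_0}\le\frac{A\theta}{\theta-\theta_0}.
\]
Comparing the two bounds proves the theorem.
\end{proof}

\subsection{Towards the exact trade-off}

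Two questions remain. The first is whether, for fixed $d$, the factor $K_d(\ep)$ in Theorem \ref{t.main} can be replaced by a constant independent of $\ep$. By \eqref{e.strict} this is possible for strict minima. We have not proved it for general $\ep$.

The second is the best exponent of $\ep$ when $\alpha=\ep^a$ and $d$ is large. For $a\le\frac13$, Theorems \ref{t.main} and \ref{t.exponents} show that it tends to $\frac12-a$. For every $a<\frac12$, Theorem \ref{t.main} shows that it stays bounded away from zero. If we take $\gamma=\ell/d'$ in Section \ref{s.exp}, the same calculation gives $\mu\to\log2$ and $\nu\to0$, so the exponent tends to zero for every $a>\log2$. Exponents independent of the dimension therefore cease to be available at some value of $a$ between $\frac12$ and $\log2$. We do not know this value.

\begin{thebibliography}{99}

\bibitem{BR} R.~F. Barber and A. Ramdas, Monte Carlo testing: non-asymptotic guarantees without joint exchangeability, arXiv:2607.23010 (2026).

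\bibitem{BC} J. Besag and P. Clifford, Generalized Monte Carlo significance tests, \emph{Biometrika} 76 (1989), 633--642.

\bibitem{CFMP} M. Chikina, A. Frieze, J. Mattingly and W. Pegden, Separating effect from significance in Markov chain tests, \emph{Statistics and Public Policy} 7 (2020), 101--114. Numbering follows arXiv:1904.04052.

\bibitem{CFP} M. Chikina, A. Frieze and W. Pegden, Assessing significance in a Markov chain without mixing, \emph{Proc. Natl. Acad. Sci. USA} 114 (2017), 2860--2864.

\bibitem{CGLV} R.~A. Clark, S. Glenn, H. Lee and S. Villar, Empirical power analysis of a statistical test to quantify gerrymandering, arXiv:2501.05761 (2025).

\bibitem{Howes} M. Howes, Markov chain Monte Carlo significance tests, arXiv:2310.04924 (2023).

\bibitem{Lawler} G.~F. Lawler, \emph{Intersections of Random Walks}, Birkh\"auser, 1991.

\bibitem{PSS} Z. Palmowski, H. Sariev and M. Savov, Moments of exponential functionals of L\'evy processes on a deterministic horizon -- identities and explicit expressions, arXiv:2303.02977 (2023).

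\bibitem{Sauer} N. Sauer, On the density of families of sets, \emph{J. Combin. Theory Ser. A} 13 (1972), 145--147.

\bibitem{Shelah} S. Shelah, A combinatorial problem; stability and order for models and theories in infinitary languages, \emph{Pacific J. Math.} 41 (1972), 247--261.

\end{thebibliography}

\end{document}
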